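\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\vare}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

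\begin{center}
{\bfseries\Large Exact rate of convergence}\\[2mm]
{\bfseries\Large for self-attracting diffusion processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the self-attracting diffusion
$\dd X_t=\dd B_t-\int_0^t\nabla W(X_t-X_s)\,\dd s\,\dd t$ in $\RR^d$, where $W$ is convex,
even, and of order $|x|^p$ at the origin for some $p\geq1$. First we prove that $X_t$
converges almost surely to a random point $X_\infty$, and that
\[
\limsup_{t\to\infty}\frac{t\,W(X_t-X_\infty)}{\log t}=\frac12+\frac1p
\qquad\text{almost surely.}
\]
We also find the limit shape of the path after time $t$. For nonlinear interactions, the
earlier result of Herrmann and Scheutzow is an upper bound in dimension one, for $p\geq2$,
with a loss in the exponent. The case $p=1$ contains the constant interaction of Cranston,
Le Jan and Raimond.

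Next we show that, in distribution, $X_t-X_\infty$ is of exact order $t^{-1/p}$. For the
cubic force on the line we identify the limit law, which is not Gaussian.
\end{abstract}

\section{Introduction}

Diffusions that interact with their own past have been investigated for more than thirty
years. The model considered here is due to Durrett and Rogers \cite{DR}, who proposed it as
a description of a growing polymer. Overviews can be found in Pemantle \cite{Pem} and in
Mountford and Tarr\`es \cite[Section 1]{MT}.

Let $(B_t)_{t\geq0}$ be a standard Wiener process in $\RR^d$, and let $(X_t)_{t\geq0}$ satisfy
\begin{equation}\label{SDE}
X_t=B_t+\int_0^t\int_0^s f(X_s-X_u)\,\dd u\,\dd s,\qquad t\geq0 .
\end{equation}
The process is called self-attracting if $\langle x,f(x)\rangle\leq0$ for all $x$.
Cranston and Le Jan \cite{CLJ} proved that $X_t$ converges almost surely if $d=1$ and
$f(x)=-x$ or $f(x)=-\sign(x)$. Raimond \cite{Rai} extended the second case to
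$f(x)=-x/|x|$ in dimension $d\geq2$. Herrmann and Roynette \cite{HR} obtained convergence
for a large class of odd decreasing functions on the line.

The speed of this convergence was studied by Herrmann and Scheutzow \cite{HS}. They assume
that $d=1$, that $f$ is odd, decreasing and continuously differentiable, and that
$|f(x)-f(y)|\geq c|x-y|^\gamma$ whenever $|x-y|$ is small, where $c>0$ and $\gamma\geq1$.
They show that for every $\mu<1/(1+\gamma)$,
\begin{equation}\label{HS}
\lim_{t\to\infty}\Big(\frac{t}{\log t}\Big)^{\mu}\sup_{s\geq t}|X_s-X_t|=0
\qquad\text{almost surely (a.s.).}
\end{equation}
They also obtain the optimal rate for linear $f$, where $X$ is an explicit Gaussian
process. For the non-monotone function $f(x)=-\sin x$, Gauthier \cite{Gau} proved an upper
bound of order $t^{-1/2}$ up to a power of $\log t$. This leaves the question of the true
rate for a nonlinear force. In particular, \eqref{HS} does not tell whether the exponent
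$1/(1+\gamma)$ is optimal, or what happens at this exponent. As far as we know, the exact
rate has not been found for any nonlinear $f$, and no rate is available for the constant
interaction.

In the first part of the paper we answer this question for $f=-\nabla W$, where $W$ is any
convex even function on $\RR^d$ that is comparable to $|x|^p$ near the origin, with
$p\geq1$. We prove that $X_t$ converges a.s., see Theorem \ref{THM_CONV}, and that
\[
\limsup_{t\to\infty}\frac{t\,W(X_t-X_\infty)}{\log t}=\frac12+\frac1p\qquad\text{a.s.}
\]
Moreover, the set $\{X_s-X_\infty:s\geq t\}$ asymptotically fills a sublevel set of $W$,
see Theorem \ref{THM_RATE}.

For example, if $f(x)=-|x|^{\gamma-1}x$ with $\gamma\geq0$, then in every dimension
\[
\limsup_{t\to\infty}\Big(\frac{t}{\log t}\Big)^{\frac1{1+\gamma}}\sup_{s\geq t}|X_s-X_t|
=2\Big(\frac{\gamma+3}{2}\Big)^{\frac1{1+\gamma}}\qquad\text{a.s.,}
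\]
and the corresponding lower limit is half as large, see Corollary \ref{COR_RADIAL}. Thus
the range of $\mu$ in \eqref{HS} is optimal. For $\gamma=0$, the constant interaction of
\cite{CLJ} and \cite{Rai}, the upper envelope of $|X_t-X_\infty|$ is $\frac{3\log t}{2t}$.

In the second part we turn to convergence in distribution. We show that
$t^{1/p}(X_t-X_\infty)$ is tight and we bound its tails from both sides, see Theorem
\ref{THM_TIGHT}. For $d=1$ and $f(x)=-x^3$ we determine its limit law, see Theorem
\ref{THM_CUBIC}.

The proofs follow the Gibbs measure $\pi_t$ of the potential that the path has built up to
time $t$. Comparing a self-interacting diffusion with such a frozen equilibrium is the
method of Bena\"im, Ledoux and Raimond \cite{BLR}, and Kleptsyn and Kurtzmann \cite{KK} used
it for convex attraction in $\RR^d$. In those papers the drift is divided by $t$, so that
the equilibrium keeps a size of order one. Here it shrinks to a point, and all estimates
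must be uniform over scales. The main step is to show that the interaction energy of
$\pi_t$ decreases on average at a rate given by a variance, as in Fisher's fundamental
theorem of natural selection, and that log-concavity bounds this variance from below by the
square of the energy. No smoothness, strict convexity or growth condition on $W$ is needed.

\section{The equation with a frozen potential}

Throughout the paper $W:\RR^d\to[0,\infty)$ is convex and even, and there are $p\geq1$ and
$0<a\leq b$ such that
\begin{equation}\label{ASS}
a|x|^p\leq W(x)\leq b|x|^p,\qquad |x|\leq1 .
\end{equation}
By convexity, $W(x)\geq a|x|$ for $|x|\geq1$. At points where a convex function is not
differentiable, $\nabla$ denotes a Borel measurable choice of a subgradient. The letters
$c$ and $C$ denote positive constants that depend only on $d$ and $W$ and may change from
line to line.

We consider \eqref{SDE} with $f=-\nabla W$. For $t>0$ put
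\[
U_t(x):=\int_0^tW(x-X_s)\,\dd s,\qquad
\nabla U_t(x):=\int_0^t\nabla W(x-X_s)\,\dd s,\qquad
z_t:=\frac1t\int_0^tX_s\,\dd s .
\]
Then $U_t$ is convex and $\dd X_t=\dd B_t-\nabla U_t(X_t)\,\dd t$. Since $\nabla W$ is
locally bounded, Girsanov's theorem gives a weak solution up to an explosion time. In what
follows $X$ is any solution, and $(\cF_t)_{t\geq0}$ is the filtration generated by $(X,B)$.

\begin{Lem}\label{LEM_LYAP}
Almost surely, $X$ does not explode and $\liminf_{t\to\infty}U_t(X_t)/t<\infty$.
\end{Lem}

\noindent{\bf Proof.}
Let $\Phi_t:=\int_0^tU_s(X_s)\,\dd s$. By Jensen's inequality and the evenness of $W$,
\[
U_t(z_t)\leq\frac1t\int_0^t\int_0^tW(X_u-X_s)\,\dd s\,\dd u=\frac{2\Phi_t}{t}.
\]
Hence $\langle\nabla U_t(X_t),X_t-z_t\rangle\geq U_t(X_t)-2\Phi_t/t$. Put
$S_t:=|X_t-z_t|^2+2\Phi_t$. Since $z_t'=(X_t-z_t)/t$, It\^o's formula gives
\[
\dd S_t\leq\Big(d+\frac{2S_t}{t}\Big)\dd t+2\langle X_t-z_t,\dd B_t\rangle .
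\]
So $S_t/t^2+d/t$ is a nonnegative local supermartingale from any positive time up to the
explosion time, and it is a.s.\ bounded there. It follows that $X-z$, then $z$, and then
$X$ are bounded on bounded time intervals. Moreover $\Phi_t=O(t^2)$, which gives the second
assertion.
\proofend

Let $\cW$ be the class of convex even functions $w$ with $a|x|^p\leq w(x)\leq b|x|^p$ on the
whole of $\RR^d$. By convexity, every $w\in\cW$ satisfies
\begin{equation}\label{LIP}
|w(x)-w(y)|\leq C(|x|+|y|)^{p-1}|x-y|,\qquad x,y\in\RR^d .
\end{equation}
Let $\tW$ be the pointwise supremum of $a|x|^p$ and of all affine minorants of $W$ that touch
$W$ in the closed unit ball. Then $\tW=W$ on this ball, and $\tW\in\cW$ after enlarging $b$.

Let $V:\RR^d\to\RR$ be convex, with $\ee^{-2V}$ integrable. Its Gibbs measure is the
probability measure $\pi$ with density proportional to $\ee^{-2V}$. We write $\pi$ for the
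density as well. Let $m(\pi)$ be the mean of $\pi$, and put
\[
D(\pi):=\Big(\int|y-m(\pi)|^2\,\pi(\dd y)\Big)^{1/2},\qquad
\cE(\pi):=\iint\tW(y-y')\,\pi(\dd y)\,\pi(\dd y').
\]
We recall two facts on log-concave measures. By Borell's lemma \cite{Bor},
\begin{equation}\label{BORELL}
\pi\big(\{y:|y-m(\pi)|>sD(\pi)\}\big)\leq C\ee^{-cs},\qquad s>0 .
\end{equation}
Consequently, for each $q\geq1$, the $L^q(\pi)$-norm of $|y-m(\pi)|$ is comparable to
$D(\pi)$, and
\begin{equation}\label{ED}
cD(\pi)^p\leq\cE(\pi)\leq CD(\pi)^p .
\end{equation}
By Fradelizi \cite{Fra}, a log-concave density is at most $\ee^d$ times its value at the
mean, that is,
\begin{equation}\label{FRAD}
V(m(\pi))\leq\inf V+d/2 .
\end{equation}

\begin{Lem}\label{LEM_VAR}
There is $c_0>0$ such that $\Var_\pi(\tW*\pi)\geq c_0\,\cE(\pi)^2$ for every such Gibbs
measure $\pi$.
\end{Lem}

\noindent{\bf Proof.}
The class $\cW$ is invariant under $w\mapsto D^{-p}w(D\,\cdot)$, $D>0$. By \eqref{ED} it is
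therefore enough to bound $\Var_\mu(w*\mu)$ from below, uniformly over $w\in\cW$ and
log-concave probability measures $\mu$ with $m(\mu)=0$ and $D(\mu)=1$. We allow $\mu$ to be
supported by a proper subspace. These measures form a weakly compact set and have uniformly
exponential tails. The class $\cW$ is compact for locally uniform convergence. Hence the
infimum is attained at some pair $(w,\mu)$.

Suppose that it is zero. Then the continuous function $w*\mu$ is constant on the support of
$\mu$. This support is convex and contains two points $x\ne y$, and hence their midpoint
$z_0$. The function
\[
z\mapsto w(x-z)+w(y-z)-2w(z_0-z)
\]
is continuous and nonnegative, and its $\mu$-integral is zero. But it is positive at $z_0$,
a contradiction.
\proofend

Next we consider the time homogeneous equation
\begin{equation}\label{FROZEN}
\dd Y_s=\dd B_s-\nabla V(Y_s)\,\dd s ,\qquad s\geq0.
\end{equation}
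Since $\nabla V$ is monotone, solutions do not explode, and the distance between two
solutions driven by the same Wiener process is nonincreasing. By the theorems of Girsanov
and Yamada--Watanabe there is a unique strong solution. Its semigroup $(P_s)_{s\geq0}$ leaves
$\pi$ invariant, and for Borel functions $0\leq\varphi\leq1$ we have
\begin{equation}\label{GRAD}
|P_s\varphi(x)-P_s\varphi(y)|\leq\frac{|x-y|}{2\sqrt s}.
\end{equation}
For smooth $V$, \eqref{GRAD} follows from the reverse Poincar\'e inequality
$s|\nabla P_s\varphi|^2\leq P_s(\varphi^2)-(P_s\varphi)^2$, see Bakry, Gentil and Ledoux
\cite[Theorem 4.7.2]{BGL}. Invariance and \eqref{GRAD} extend to general convex $V$ by
mollification. Indeed, the mollified gradients converge almost everywhere and are locally
uniformly bounded, so the transition probabilities converge in total variation by Girsanov's
theorem. We write $\|\mu-\nu\|:=\sup_A|\mu(A)-\nu(A)|$.

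\begin{Lem}\label{LEM_MIX}
Let $m=m(\pi)$, $R>0$ and $\eta:=\pi(\{y:|y-m|>R\})$. If $Y$ solves \eqref{FROZEN} with
$Y_0=x$, where $|x-m|\leq R$, then for all $s\geq0$,
\[
\EE|Y_s-m|^p\leq C\big(R^p+D(\pi)^p\big),\qquad
\|P_s(x,\cdot)-\pi\|\leq2^{-\lfloor s/(36R^2)\rfloor}+6\eta .
\]
\end{Lem}

\noindent{\bf Proof.}
Let $Y'$ be a stationary solution driven by the same Wiener process. Then
$|Y_s-m|\leq|Y_s'-m|+|Y_0'-m|+R$. This proves the first inequality. It also shows that
$P_s(x,\cdot)$ gives mass at most $2\eta$ to the complement of the ball $\{|y-m|\leq3R\}$.

Put $s_0:=36R^2$ and $\delta_s:=\|P_s(x,\cdot)-\pi\|$. If $0\leq\varphi\leq1$, then by
\eqref{GRAD} the oscillation of $P_{s_0}\varphi$ on this ball is at most $1/2$. Integrating
$P_{s_0}\varphi$ against $P_s(x,\cdot)-\pi$ we get $\delta_{s+s_0}\leq\delta_s/2+3\eta$.
Iteration gives the second inequality.
\proofend

For $t>0$, let $\pi_t$ be the Gibbs measure of $U_t$ and let $m_t:=m(\pi_t)$. Let
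$(Y^t_s)_{s\geq0}$ be the solution of \eqref{FROZEN} with $V=U_t$ that starts from $X_t$ and
is driven by $(B_{t+s}-B_t)_{s\geq0}$. Then $Y^t_s$ is $\cF_{t+s}$-measurable. For a small
$r>0$ and a number $L$ with
\begin{equation}\label{RL}
(\log(1/r))^2\leq L\leq(\log(1/r))^{2p+11},
\end{equation}
we put $\Lambda:=L^{p+4}$ and
\[
G(t,r,L):=\big\{\cE(\pi_t)\leq2r^p,\ |X_t-m_t|\leq Lr\big\}\in\cF_t .
\]
The next lemma says that on this event $X$ soon produces an almost exact sample from $\pi_t$.

\begin{Lem}\label{LEM_SAMPLE}
For all sufficiently small $r$, all $L$ satisfying \eqref{RL} and all $t>0$, the following
statements hold on $G(t,r,L)$, conditionally on $\cF_t$.
\begin{itemize}
\item[{\rm(i)}] With probability at least $1-\ee^{-L}$,
\[
|Y^t_s-m_t|\leq\Lambda r\quad\text{and}\quad|X_{t+s}-Y^t_s|\leq r^2
\qquad\text{for all }s\in[0,2\Lambda r^2].
\]
\item[{\rm(ii)}] For $s\geq L^3r^2$, the law of $Y^t_s$ is within $\ee^{-cL}$ of $\pi_t$ in
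total variation.
\item[{\rm(iii)}] For $s\geq0$, the expectation of $|Y^t_s-m_t|^p$ is at most $C(Lr)^p$.
\end{itemize}
\end{Lem}

\noindent{\bf Proof.}
By \eqref{ED} we have $D(\pi_t)\leq Cr$. So (ii) and (iii) follow from \eqref{BORELL} and
Lemma \ref{LEM_MIX} with $R=Lr$.

By convexity and \eqref{FRAD}, $\langle\nabla U_t(y),y-m_t\rangle\geq-d/2$ for all $y$. Hence
$|Y^t_s-m_t|^2\leq L^2r^2+2ds+M_s$, where $M$ is a continuous local martingale. Stop at time
$2\Lambda r^2$, or earlier if $|Y^t_s-m_t|$ reaches $\Lambda r$. Then
$\langle M\rangle\leq8\Lambda^3r^4$. For small $r$ the level $\Lambda r$ can be reached only
if $M$ reaches $\Lambda^2r^2/2$. By the exponential martingale inequality this has
probability at most $\ee^{-\Lambda/64}\leq\ee^{-L}$.

Suppose that the level is not reached. The difference $Z_s:=X_{t+s}-Y^t_s$ is absolutely
continuous, $Z_0=0$, and
\[
Z_s'=-\big(\nabla U_t(X_{t+s})-\nabla U_t(Y^t_s)\big)
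-\int_t^{t+s}\nabla W(X_{t+s}-X_u)\,\dd u .
\]
By monotonicity the first term does not increase $|Z_s|$. As long as $|Z|\leq r$, the
arguments of $\nabla W$ have norm at most $4\Lambda r<1$, so by \eqref{LIP} the second term
is at most $Cs(\Lambda r)^{p-1}$ in norm. Therefore
$|Z_s|\leq C\Lambda^{p+1}r^{p+3}\leq r^2$ for $s\leq2\Lambda r^2$.
\proofend

\section{Almost sure convergence}

\begin{Thm}\label{THM_CONV}
Under \eqref{ASS}, the limit $X_\infty:=\lim_{t\to\infty}X_t$ exists a.s. There is a
deterministic constant $K\geq1$ such that a.s., for all sufficiently large $t$,
\begin{gather}
\cE(\pi_t)\leq\frac Kt,\qquad|m_t-X_\infty|\leq Kt^{-1/p},\label{AP1}\\
\int_t^{2t}|X_s-X_\infty|^p\,\dd s\leq K,\qquad
|X_t-X_\infty|\leq t^{-1/p}(\log t)^{2p+9}.\label{AP2}
\end{gather}
\end{Thm}

The proof rests on two lemmas about the events
\[
S(t,r):=\big\{\cE(\pi_t)\leq r^p,\ |X_t-m_t|\leq r(\log(1/r))^2\big\}.
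\]
The first one shows that the scale $r$ is halved in a time of order $r^{-p}$. Put
$\theta:=2^{-p-1}$ and $A:=1/(2c_0\theta^2)$, with $c_0$ from Lemma \ref{LEM_VAR}.

\begin{Lem}\label{LEM_STAGE}
Let $r$ be sufficiently small, $L=(\log(1/r))^2$, $t>0$ and $t':=t+Ar^{-p}$. On $S(t,r)$, with
conditional probability at least $1-\ee^{-cL}$ given $\cF_t$, the event $S(t',r/2)$ occurs,
$\int_t^{t'}|X_s-m_t|^p\,\dd s\leq C$, and
\[
\cE(\pi_s)\leq2r^p,\qquad|m_s-m_t|\leq Cr,\qquad|X_s-m_t|\leq2\Lambda r,\qquad s\in[t,t'].
\]
\end{Lem}

\noindent{\bf Proof.}
Divide $[t,t']$ into $n$ intervals of equal length $h\in[\Lambda r^2,2\Lambda r^2]$, with
endpoints $t_k=t+kh$. In this proof we abbreviate $\pi_{t_k}$, $m_{t_k}$, $\cE(\pi_{t_k})$,
$Y^{t_k}$ and $G(t_k,r,L)$ to $\pi_k$, $m_k$, $\cE_k$, $Y^k$ and $G_k$. Put
$\vare:=h(\Lambda r)^p$. Both $\vare$ and $n\vare^2$ are at most $r^{p+2}$ times a power of
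$L$.

Let $H_k$ be the event that the inequalities of Lemma \ref{LEM_SAMPLE}\,(i) hold for $Y^k$ on
$[0,h]$, and that $|Y^k_h-m_k|\leq Lr/4$. By that lemma and \eqref{BORELL},
\begin{equation}\label{GH}
\PP(G_k\setminus H_k\mid\cF_t)\leq\ee^{-cL}.
\end{equation}

First we compute the effect of one interval on the Gibbs measure. Define
\[
\psi_k(x):=\Cov_{\pi_k}\big(\tW*\pi_k,\ \tW(\cdot-x)\big),\qquad x\in\RR^d .
\]
By Fubini's theorem and Lemma \ref{LEM_VAR},
\begin{equation}\label{PSI}
\int\psi_k\,\dd\pi_k=\Var_{\pi_k}(\tW*\pi_k)\geq c_0\cE_k^2 .
\end{equation}
On $G_k$, the Cauchy--Schwarz inequality, \eqref{BORELL} and \eqref{LIP} show that
$|\psi_k(x)|\leq Cr^p(r+|x-m_k|)^p$, and that $\psi_k$ has Lipschitz constant at most
$Cr^p(\Lambda r)^{p-1}$ on $\{|x-m_k|\leq2\Lambda r\}$.

Suppose that $G_k\cap H_k$ occurs, and let $s\in[t_k,t_{k+1}]$. Then $\pi_s$ is proportional
to $\ee^{-2\Delta}\pi_k$, where $\Delta(y):=\int_{t_k}^sW(y-X_u)\,\dd u$. Define
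$\widetilde\Delta$ in the same way with $\tW$ in place of $W$. Both functions are nonnegative,
they agree on $\{|y-m_k|\leq1/2\}$, and $\widetilde\Delta(y)\leq C\vare(1+|y-m_k|/r)^p$. Hence
\[
\big|\ee^{-2\Delta(y)}-1+2\widetilde\Delta(y)\big|
\leq C\vare^2\big(1+|y-m_k|/r\big)^{2p}+\mathbf 1_{\{|y-m_k|>1/2\}} .
\]
By \eqref{BORELL}, the set $\{|y-m_k|>1/2\}$ has $\pi_k$-measure at most $C\ee^{-c/r}$. We
insert this expansion in the integrals defining $\cE(\pi_s)$ and $m_s$, and in their
normalizing constants. This gives
\begin{align}
\cE(\pi_s)&=\cE_k-4\int_{t_k}^s\psi_k(X_u)\,\dd u+O(r^p\vare^2),\label{ESTEP}\\
|m_s-m_k|&\leq Cr\int_{t_k}^s\big(r+|X_u-m_k|\big)^p\,\dd u+r\vare^2 .\label{MSTEP}
\end{align}
In particular $|\cE(\pi_s)-\cE_k|\leq Cr^p\vare$ and $|m_s-m_k|\leq Cr\vare$.

Now we average. Let $\chi_k$ be the indicator function of $\{|x-m_k|\leq\Lambda r\}$, and put
\[
I_k:=\mathbf 1_{G_k}\int_0^h(\psi_k\chi_k)(Y^k_s)\,\dd s,\qquad
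J_k:=\mathbf 1_{G_k}\int_0^h|Y^k_s-m_k|^p\chi_k(Y^k_s)\,\dd s .
\]
These variables are $\cF_{t_{k+1}}$-measurable, $|I_k|\leq Cr^p\vare$ and $0\leq J_k\leq\vare$.
We use Lemma \ref{LEM_SAMPLE}\,(iii) for $s<L^3r^2$, and Lemma \ref{LEM_SAMPLE}\,(ii) with
\eqref{BORELL} for $s\geq L^3r^2$. Since $L^3r^2\cdot L^p\leq h/L$, we obtain on $G_k$
\begin{equation}\label{MEANS}
\EE(I_k\mid\cF_{t_k})=h\int\psi_k\,\dd\pi_k+O\Big(\frac{hr^{2p}}L\Big),\qquad
\EE(J_k\mid\cF_{t_k})\leq Chr^p .
\end{equation}
By the maximal form of the Azuma--Hoeffding inequality,
\begin{equation}\label{AZUMA}
\max_{k\leq n}\Big|\sum_{i<k}\big(I_i-\EE(I_i\mid\cF_{t_i})\big)\Big|\leq\frac{r^p}L,\qquad
\sum_{i<n}\big(J_i-\EE(J_i\mid\cF_{t_i})\big)\leq1,
\end{equation}
except with probability at most $4\exp\{-c/(L^2n\vare^2)\}\leq\ee^{-L}$. The number $n$ is
bounded by a power of $1/r$. So by \eqref{GH}, with conditional probability at least
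$1-\ee^{-cL}$, \eqref{AZUMA} holds and none of the events $G_k\setminus H_k$ occurs. We work
on this event from now on.

The event $G_0$ occurs by assumption. Suppose that $G_0,\dots,G_{k-1}$ occur. For $i<k$, the
Lipschitz bound shows that $\int_{t_i}^{t_{i+1}}\psi_i(X_u)\,\dd u=I_i+O(hr^{2p}/L)$. We sum
\eqref{ESTEP} and use \eqref{PSI}, \eqref{MEANS}, \eqref{AZUMA} and $nh=Ar^{-p}$. This yields
\begin{equation}\label{DECAY}
\cE_k\leq\cE_j-4c_0h\sum_{i=j}^{k-1}\cE_i^2+\frac{Cr^p}L,\qquad0\leq j\leq k .
\end{equation}
Taking $j=0$ we get $\cE_k\leq\frac32r^p$. Moreover
$|X_{t_k}-m_k|\leq Lr/4+r^2+Cr\vare\leq Lr/2$. So $G_k$ occurs, and by induction these
estimates hold for all $k\leq n$.

If $\cE_i\geq\theta r^p$ for all $i<n$, then \eqref{DECAY} gives
$\cE_n\leq r^p(1-4c_0A\theta^2+C/L)<0$, which is impossible. Hence $\cE_j<\theta r^p$ for some
$j$, and \eqref{DECAY} gives $\cE_n\leq(\theta+C/L)r^p\leq(r/2)^p$. Thus $S(t',r/2)$ occurs.

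Finally, $\sum_{k<n}J_k\leq C$ by \eqref{MEANS} and \eqref{AZUMA}. Hence
$\sum_{k<n}\int_{t_k}^{t_{k+1}}|X_u-m_k|^p\,\dd u\leq C$. Summing \eqref{MSTEP} gives
$|m_s-m_t|\leq Cr$ on $[t,t']$, and the remaining assertions follow.
\proofend

The second lemma shows that a small scale can be reached with a probability that does not
depend on the details of the past.

\begin{Lem}\label{LEM_START}
For every $r\in(0,1/\ee)$ and $M>0$ there are $T>0$ and $q>0$ such that for all $t>0$,
\[
\PP\big(S(t+T,r)\mid\cF_t\big)\geq q\qquad\text{on }\{U_t(X_t)<Mt\}.
\]
\end{Lem}

\noindent{\bf Proof.}
We condition on $\cF_t$ and let $z$ be a minimizer of $U_t$. By convexity and evenness,
\[
2t\,W\big((X_t-z)/2\big)\leq U_t(X_t)+U_t(z)<2Mt .
\]
Hence $|X_t-z|\leq R:=2\max(1,M/a)$. Let $\delta\in(0,1/2)$, put $T:=3/(a(\delta/2)^p)$, and for
$\eta\in(0,\delta/2)$ consider the event
\[
E:=\big\{|X_s-z|\leq R+1\text{ on }[t,t+T],\quad|X_s-z|\leq\eta\text{ on }[t+\eta,t+T]\big\}.
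\]

First we check that $E\subset S(t+T,r)$ for suitable $\delta$ and $\eta$. On $E$, for
$|x|=\delta$,
\[
U_{t+T}(z+x)-U_{t+T}(z)\geq(T-\eta)a(\delta/2)^p-Tb\eta^p-\eta\max_{|y|\leq R+1}W(y)\geq1,
\]
provided that $\eta$ is small in terms of $\delta$ and $R$. By convexity, along every ray from
$z$ the function $U_{t+T}$ has slope at least $1/\delta$ beyond distance $\delta$. Under
$\pi_{t+T}$, condition on the direction of $y-z$ and on $\varrho:=|y-z|\geq\delta$. The density
of $\varrho$ is then $\varrho^{d-1}\ee^{-2\varrho/\delta}$ times a nonincreasing function.
Consequently $\int|y-z|^2\,\pi_{t+T}(\dd y)\leq C\delta^2$. By \eqref{ED} we get
$\cE(\pi_{t+T})\leq C\delta^p$ and $|X_{t+T}-m_{t+T}|\leq C\delta$. It remains to take $\delta$
small in terms of $r$.

Now we bound the probability of $E$ from below. Let $\tau$ be the minimum of $t+T$ and the
first time after $t$ at which $|X_s-z|=R+1$. For $\lambda>0$, let $\QQ$ be the measure given by
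Girsanov's theorem under which $X$ has the additional drift $-\lambda(X_s-z)$ on $[t,\tau]$. We
have $\langle\nabla U_t(x),x-z\rangle\geq0$, and $\nabla U_s(X_s)-\nabla U_t(X_s)$ is bounded on
$[t,\tau]$ in terms of $R$ and $T$. So It\^o's formula gives
\[
|X_s-z|^2\leq R^2\ee^{-2\lambda(s-t)}+\frac{C_1}\lambda+\int_t^s\ee^{-2\lambda(s-u)}\,\dd N_u,
\qquad s\in[t,\tau].
\]
Here $C_1=C_1(R,T)$, and $N$ is a continuous $\QQ$-martingale with
$\dd\langle N\rangle_u\leq4(R+1)^2\dd u$. By the Dambis--Dubins--Schwarz theorem, the
$\frac14$-H\"older seminorm of $N$ on $[t,t+T]$ is at most some $C_2=C_2(R,T)$ with
$\QQ$-probability at least $1/2$. In that case integration by parts bounds the stochastic
integral by $CC_2\lambda^{-1/4}$. Hence $\QQ(E)\geq1/2$ if $\lambda$ is large in terms of $R$,
$T$ and $\eta$. The second moment of $\dd\QQ/\dd\PP$ is at most $\exp\{\lambda^2(R+1)^2T\}$. By
the Cauchy--Schwarz inequality we can take $q=\frac14\exp\{-\lambda^2(R+1)^2T\}$.
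\proofend

\noindent{\bf Proof of Theorem \ref{THM_CONV}.}
Put $r_n:=2^{-n}r_0$. We fix $r_0$ so small that Lemma \ref{LEM_STAGE} applies to every $r_n$
and its exceptional probabilities add up to at most $1/2$. Given $t>0$, let
$s_n:=t+A\sum_{j<n}r_j^{-p}$. On $S(t,r_0)$, with conditional probability at least $1/2$, the
conclusions of Lemma \ref{LEM_STAGE} hold on $[s_n,s_{n+1}]$ with $r=r_n$ for every $n$.

In that case $m_{s_n}$ converges to a point $X_\infty$, $|m_{s_n}-X_\infty|\leq Cr_n$, and
$X_s\to X_\infty$. Since $s_nr_n^p\to A/(2^p-1)$, we have $cs^{-1/p}\leq r_n\leq Cs^{-1/p}$ for
$s\in[s_n,s_{n+1}]$ and large $n$. So \eqref{AP1} and \eqref{AP2} hold at all large times,
with a constant $K$ that depends only on $d$ and $W$.

Let $\Omega_0$ be the event that the assertions of the theorem hold with this $K$. By the above
and Lemma \ref{LEM_START}, for every positive integer $M$ there is $q_M>0$ such that
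$\PP(\Omega_0\mid\cF_t)\geq q_M$ on $\{U_t(X_t)<Mt\}$, for all $t>0$. By Lemma \ref{LEM_LYAP}
and continuity, a.s.\ there is an $M$ such that $U_t(X_t)<Mt$ for arbitrarily large rational
$t$. By L\'evy's zero--one law, $\PP(\Omega_0\mid\cF_t)\to\mathbf 1_{\Omega_0}$ a.s.\ as
$t\to\infty$ through the rationals. Hence $\PP(\Omega_0)=1$.
\proofend

\section{Exact rate of convergence}

We put
\[
\kappa:=\frac12+\frac1p,\qquad\ell_t:=\Big(\frac{\log t}t\Big)^{1/p},\qquad
\cK_t:=\{x\in\RR^d:tW(x)\leq\kappa\log t\}.
\]
By \eqref{ASS}, for large $t$ the convex set $\cK_t$ lies between two balls with radii of order
$\ell_t$. Let $d_H$ denote the Hausdorff distance.

\begin{Thm}\label{THM_RATE}
Under \eqref{ASS}, almost surely,
\begin{equation}\label{MAIN}
\limsup_{t\to\infty}\frac{t\,W(X_t-X_\infty)}{\log t}=\kappa
\end{equation}
and
\begin{equation}\label{SHAPE}
d_H\big(\{X_s-X_\infty:s\geq t\},\ \cK_t\big)=o(\ell_t)\qquad\text{as }t\to\infty .
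\end{equation}
\end{Thm}

The proof uses a description of the Gibbs density, which we derive first. Write
$y_s:=X_s-X_\infty$. Let $\beta\in[0,p)$ be fixed. By \eqref{AP2} and H\"older's inequality on
dyadic intervals, a.s.\ for all large $t$,
\begin{equation}\label{MOM}
\int_0^t|y_s|^\beta\,\dd s\leq C_\beta\,t^{1-\beta/p}.
\end{equation}
The constant $C_\beta$ is deterministic, because the contribution of a bounded initial interval
is eventually negligible.

\begin{Lem}\label{LEM_DENS}
Almost surely, for all large $t$ and all $|x|\leq t^{-1/(2p)}$,
\[
\Big|\log\pi_t(X_\infty+x)-\frac dp\log t+2tW(x)\Big|
\leq C\big(1+(t^{1/p}|x|)^{p-1/2}\big).
\]
\end{Lem}

\noindent{\bf Proof.}
For $|x|,|y|\leq1/2$, \eqref{ASS} and \eqref{LIP} give
\begin{align*}
|W(x-y)-W(y)-W(x)|&\leq C\max(|x|,|y|)^{p-1}\min(|x|,|y|)\\
&\leq C\big(|x|^{p-1/2}|y|^{1/2}+|x|^{1/2}|y|^{p-1/2}\big).
\end{align*}
We take $y=y_s$ and integrate over $s\in[0,t]$. The times with $|y_s|>1/2$ form a bounded set.
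Their contribution is at most a random multiple of $|x|$, hence at most $1$ for large $t$. By
\eqref{MOM} with $\beta=1/2$ and $\beta=p-1/2$,
\begin{equation}\label{POT}
|U_t(X_\infty+x)-U_t(X_\infty)-tW(x)|\leq C\big(1+(t^{1/p}|x|)^{p-1/2}\big).
\end{equation}
By \eqref{AP1}, \eqref{ED} and Chebyshev's inequality, at least half of the mass of $\pi_t$ lies
within distance $Ct^{-1/p}$ of $X_\infty$. There $U_t-U_t(X_\infty)$ is bounded, by \eqref{POT}.
So the integral of $\exp\{-2(U_t-U_t(X_\infty))\}$ lies between $ct^{-d/p}$ and $Ct^{-d/p}$, and
the assertion follows from \eqref{POT}.
\proofend

From now on we apply Lemma \ref{LEM_SAMPLE} with the deterministic parameters
\[
r_T:=(K/T)^{1/p},\qquad L_T:=(\log T)^{2p+10},\qquad\Lambda_T:=L_T^{p+4},\qquad h_T:=L_T^3r_T^2 .
\]
They satisfy \eqref{RL} for large $T$, and $\ee^{-cL_T}$ decays faster than any power of $T$. By
Theorem \ref{THM_CONV},
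\begin{equation}\label{GOOD}
\text{a.s., for all large $T$, the event $G(t,r_T,L_T)$ occurs for every $t\in[T,2T]$.}
\end{equation}
We also write $\xi_t:=Y^t_{h_t}$.

\medskip
\noindent{\bf Proof of Theorem \ref{THM_RATE}.}
Fix $\vare\in(0,1/2)$. First we prove the upper bound in \eqref{MAIN}. Let
$\alpha:=2\kappa+\vare$ and $u_j:=j^{1/\alpha}$. Lemma \ref{LEM_SAMPLE}\,(ii) shows that for
$u=u_j$ the event
\[
G(u,r_u,L_u)\cap\big\{|\xi_u-m_u|\leq\Lambda_ur_u\big\}
\cap\big\{\pi_u(\xi_u)\leq u^{d/p-\alpha-\vare}\big\}
\]
has probability at most $C\Lambda_u^d\,u^{-\alpha-\vare}+\ee^{-cL_u}$. This is summable in $j$. We
combine the Borel--Cantelli lemma with Lemma \ref{LEM_SAMPLE}\,(i) and \eqref{GOOD}. Almost
surely, for $u=u_j$ and large $j$,
\[
|\xi_u-m_u|\leq\Lambda_ur_u,\qquad|X_{u+h_u}-\xi_u|\leq r_u^2,\qquad
\pi_u(\xi_u)>u^{d/p-\alpha-\vare}.
\]
By Lemma \ref{LEM_DENS} and \eqref{ASS} it follows that
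\begin{equation}\label{GRID}
u_jW(\xi_{u_j}-X_\infty)\leq(\kappa+\vare+o(1))\log u_j .
\end{equation}

The times $v_j:=u_j+h_{u_j}$ are eventually increasing, with $v_{j+1}-v_j\leq u_j^{-2/p-\vare}$.
By the Borel--Cantelli lemma, the oscillation of $B$ on $[v_j,v_{j+1}]$ is a.s.\ $o(u_j^{-1/p})$.
By \eqref{LIP}, \eqref{AP2} and \eqref{MOM} with $\beta=p-1$, we have
$|\nabla U_s(X_s)|\leq s^{1/p}(\log s)^C$ for large $s$. Hence the oscillation of $X$ on
$[v_j,v_{j+1}]$ is also $o(u_j^{-1/p})$. So $|X_s-\xi_{u_j}|\leq u_j^{-1/p}$ on this interval for
large $j$. By \eqref{GRID} we have $|\xi_{u_j}-X_\infty|\leq C\ell_{u_j}$, and then \eqref{LIP}
gives
\[
u_j\big|W(y_s)-W(\xi_{u_j}-X_\infty)\big|\leq C(\log u_j)^{1-1/p},\qquad s\in[v_j,v_{j+1}].
\]
Since $\vare$ is arbitrary, we conclude that
\begin{equation}\label{UPPER}
\limsup_{s\to\infty}\frac{sW(y_s)}{\log s}\leq\kappa\qquad\text{a.s.}
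\end{equation}

Now we show that the path comes close to every point of a slightly smaller sublevel set. Choose
$\delta\in(0,1)$ with $(1+\delta)(\kappa-\vare)<\kappa$. For a large integer $T$ put
\[
n:=\lfloor\delta T/h_T\rfloor=T^{2\kappa-o(1)},\qquad t_k:=T+kh_T,\qquad
\zeta_k:=Y^{t_k}_{h_T},\qquad0\leq k<n .
\]
Note that $\zeta_k$ is $\cF_{t_{k+1}}$-measurable. Partition $\RR^d$ into cubes of side $T^{-1/p}$.
For such a cube $Q$ let $q_k:=\PP(\zeta_k\in Q\mid\cF_{t_k})$. The sequence
\[
\mathbf 1_{\{\zeta_0,\dots,\zeta_{k-1}\notin Q\}}\exp\{q_0+\dots+q_{k-1}\},\qquad0\leq k\leq n,
\]
is a supermartingale. Consider the event that all $G(t_k,r_T,L_T)$ occur, that
$\sum_{k<n}\pi_{t_k}(Q)\geq L_T$, and that no $\zeta_k$ lies in $Q$. By Lemma
\ref{LEM_SAMPLE}\,(ii), its conditional probability given $\cF_T$ is at most $\ee^{1-L_T}$. There
are at most $CT^{d/p}$ cubes within distance $1$ of $X_T$. We use the Borel--Cantelli lemma,
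\eqref{GOOD} and Lemma \ref{LEM_SAMPLE}\,(i). Almost surely, for all large $T$, each of these cubes
with $\sum_{k<n}\pi_{t_k}(Q)\geq L_T$ contains some $\zeta_k$, and $|X_{t_{k+1}}-\zeta_k|\leq r_T^2$
for all $k<n$.

Let $TW(x)\leq(\kappa-\vare)\log T$, and let $Q$ be the cube containing $X_\infty+x$. By Lemma
\ref{LEM_DENS} and \eqref{LIP}, uniformly in such $x$,
\[
\sum_{k<n}\pi_{t_k}(Q)\geq n\,T^{-2(1+\delta)(\kappa-\vare)-o(1)}\geq L_T
\]
for large $T$. Therefore a.s., for all large integers $T$,
\begin{equation}\label{HIT}
TW(x)\leq(\kappa-\vare)\log T\quad\Longrightarrow\quad\inf_{s\geq T}|y_s-x|\leq CT^{-1/p}.
\end{equation}

Finally, recall that $W(\lambda x)\leq\lambda W(x)$ for $\lambda\in[0,1]$, and that $(\log s)/s$ is
eventually decreasing. By \eqref{UPPER}, every $y_s$ with $s\geq t$ lies in $(1+o(1))\cK_t$. By
\eqref{HIT} with $T=\lceil t\rceil$ and $\vare$ arbitrarily small, every point of $\cK_t$ is within
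$o(\ell_t)$ of some $y_s$ with $s\geq t$. This proves \eqref{SHAPE}. Applying \eqref{SHAPE} and
\eqref{LIP} to a boundary point of $\cK_t$, we find $s\geq t$ with
\[
W(y_s)=(\kappa+o(1))\frac{\log t}t\geq(\kappa+o(1))\frac{\log s}s .
\]
Together with \eqref{UPPER} this proves \eqref{MAIN}.
\proofend

If the potential is asymptotically radial, we obtain the exact behavior of the quantity in
\eqref{HS}.

\begin{Cor}\label{COR_RADIAL}
Let $W$ be convex and even, and suppose that $W(x)/|x|^p\to a_0\in(0,\infty)$ as $x\to0$, where
$p\geq1$. Put $\varrho:=(\kappa/a_0)^{1/p}$. Then, almost surely,
\begin{gather*}
\limsup_{t\to\infty}\frac{|X_t-X_\infty|}{\ell_t}
=\lim_{t\to\infty}\frac1{\ell_t}\sup_{s\geq t}|X_s-X_\infty|=\varrho,\\
\liminf_{t\to\infty}\frac1{\ell_t}\sup_{s\geq t}|X_s-X_t|=\varrho,\qquad
\limsup_{t\to\infty}\frac1{\ell_t}\sup_{s\geq t}|X_s-X_t|=2\varrho .
\end{gather*}
\end{Cor}

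\noindent{\bf Proof.}
Condition \eqref{ASS} holds, and $\cK_t/\ell_t$ converges to the ball of radius $\varrho$. So the
first line follows from Theorem \ref{THM_RATE}. By \eqref{SHAPE} we also have
$\sup_{s\geq t}|X_s-X_t|=\varrho\ell_t+|y_t|+o(\ell_t)$. The upper limit of $|y_t|/\ell_t$ is
$\varrho$, and its lower limit is $0$ by the integral bound in \eqref{AP2}.
\proofend

\begin{Rem}
For $f(x)=-|x|^{\gamma-1}x$ we have $p=1+\gamma$ and $a_0=1/p$, so $\varrho^p=(\gamma+3)/2$. Thus
$\varrho=\sqrt2$ in the linear case and $\varrho=3/2$ for the constant interaction.

The hypotheses of Herrmann and Scheutzow \cite{HS} and ours are not comparable. Condition
\eqref{ASS} allows $f$ to be discontinuous, or bounded. On the other hand, \cite{HS} allows
functions $f$ that have no exact power order at the origin, and these are not treated here.
\end{Rem}

\section{Limit distributions}

The logarithm in Theorem \ref{THM_RATE} comes from rare excursions. At a fixed time it is absent.

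\begin{Thm}\label{THM_TIGHT}
Under \eqref{ASS}, for all $M\geq0$,
\[
c\,\ee^{-CM^p}\leq\liminf_{t\to\infty}\PP\big(t^{1/p}|X_t-X_\infty|>M\big)
\leq\limsup_{t\to\infty}\PP\big(t^{1/p}|X_t-X_\infty|>M\big)\leq C\ee^{-cM^p}.
\]
\end{Thm}

\noindent{\bf Proof.}
By Lemma \ref{LEM_DENS}, \eqref{AP1} and \eqref{BORELL}, the lower and upper limits of
$\pi_t(\{y:t^{1/p}|y-m_t|>M\})$ a.s.\ satisfy bounds of the stated form. By Lemma
\ref{LEM_SAMPLE}\,(ii), \eqref{GOOD} and Fatou's lemma, so do those of
$\PP(t^{1/p}|\xi_t-m_t|>M)$. With probability tending to one, $X_{t+h_t}-X_\infty$ differs from
$\xi_t-m_t$ by at most $(K+1)t^{-1/p}$. This shift only changes the constants. Finally, every large
time is of the form $t+h_t$, and $h_t\to0$.
\proofend

For $\sigma\geq0$ and $\beta\in\RR$, let $\nu_{\sigma,\beta}$ be the probability measure on $\RR$ with
density proportional to $\exp\{-y^4/2-\sigma y^2+2\beta y\}$, and let $M_k(\sigma,\beta)$ be its $k$th
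moment. The function $\sigma\mapsto M_2(\sigma,0)$ is positive and decreasing, so the equation
$\sigma=6M_2(\sigma,0)$ has a unique solution $\sigma_*>0$.

\begin{Thm}\label{THM_CUBIC}
If $d=1$ and $f(x)=-x^3$, then $t^{1/4}(X_t-X_\infty)$ converges in distribution to
$\nu_{\sigma_*,0}$ as $t\to\infty$.
\end{Thm}

\noindent{\bf Proof.}
Here $W(x)=x^4/4$ and $p=4$. Put
\[
\eta_t:=t^{1/4}(X_t-z_t),\qquad\sigma_t:=\frac3{t^{1/2}}\int_0^t(X_s-z_t)^2\,\dd s,\qquad
\beta_t:=\frac1{t^{1/4}}\int_0^t(X_s-z_t)^3\,\dd s .
\]
Expanding $U_t$ around $z_t$, we see that the image of $\pi_t$ under $y\mapsto t^{1/4}(y-z_t)$ is
$\nu_{\sigma_t,\beta_t}$. By \eqref{MOM}, a.s.\ the quantities $t^{1/4}|z_t-X_\infty|$, $\sigma_t$ and
$|\beta_t|$ are at most $C$ for large $t$. Differentiation gives
\begin{equation}\label{EXACT}
t\,\sigma_t'=3\eta_t^2-\frac{\sigma_t}2,\qquad
t\,\beta_t'=\eta_t^3-\sigma_t\eta_t-\frac{\beta_t}4 .
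\end{equation}

First we check that for $k=1,2,3$,
\begin{equation}\label{AVER}
\lim_{T\to\infty}\ \sup_{T\leq T'\leq2T}
\Big|\int_T^{T'}\big(\eta_s^k-M_k(\sigma_s,\beta_s)\big)\frac{\dd s}s\Big|=0\qquad\text{a.s.}
\end{equation}
By \eqref{AP2}, $\eta_s$ is eventually bounded by a power of $\log s$, so it is enough to consider
integers $T$. Let $h:=\Lambda_Tr_T^2$ and $t_j:=T+jh\leq2T$. Define $I_j$ as in the proof of Lemma
\ref{LEM_STAGE}, with $\psi_j$ replaced by $x\mapsto t_j^{-1}(t_j^{1/4}(x-z_{t_j}))^k$, and with $G_j$
replaced by $G(t_j,r_T,L_T)\cap\{|z_{t_j}-m_{t_j}|\leq Cr_T\}$. For a suitable $C$, a.s.\ all these
events occur when $T$ is large. On such an event the new function is bounded by
$CT^{-1}(1+|x-m_{t_j}|/r_T)^4$. So, exactly as in \eqref{MEANS},
\[
|I_j|\leq\frac{Ch\Lambda_T^4}T,\qquad
\EE(I_j\mid\cF_{t_j})=\frac h{t_j}\Big(M_k(\sigma_{t_j},\beta_{t_j})+O(1/L_T)\Big).
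\]
By the Azuma--Hoeffding inequality and the Borel--Cantelli lemma, a.s.\ for large $T$ all partial
sums of $I_j-\EE(I_j\mid\cF_{t_j})$ are at most $1/L_T$ in absolute value. By Lemma
\ref{LEM_SAMPLE}\,(i) we may replace $Y^{t_j}_s$ by $X_{t_j+s}$ and drop the truncation, at a total
cost of at most $T^{-1/4}(\log T)^C$. Within one interval, $\sigma_s$, $\beta_s$ and $T^{1/4}z_s$
change by at most $hT^{-1}(\log T)^C$. This proves \eqref{AVER}.

We now use the asymptotic pseudotrajectory argument of Bena\"im and Hirsch \cite{BH}. Fix a path on
which \eqref{AVER} holds, and let $t_n\to\infty$. By \eqref{EXACT}, \eqref{AVER} and the
Arzel\`a--Ascoli theorem, along a subsequence the functions
$v\mapsto(\sigma_{t_n\ee^v},\beta_{t_n\ee^v})$ converge locally uniformly. The limit is a bounded
solution on $\RR$, with $\sigma\geq0$, of
\begin{equation}\label{ODE}
\dot\sigma=3M_2-\frac\sigma2,\qquad\dot\beta=M_3-\sigma M_1-\frac\beta4 .
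\end{equation}

We claim that the only such solution is $(\sigma_*,0)$. Since $M_2$ is bounded away from zero on
compact sets, the first equation gives $\inf\sigma>0$. Let $u$ be the real root of
$u^3+\sigma u=\beta$, let $\alpha:=3u^2+\sigma$, and let $n_k$ be the $k$th moment of $y-u$ under
$\nu_{\sigma,\beta}$. The density of $y-u$ is proportional to $\exp\{-x^4/2-2ux^3-\alpha x^2\}$.
Comparing $x$ with $-x$, and integrating by parts, we get
\[
u\,n_3\leq0,\qquad n_3+3un_2+\alpha n_1=0 .
\]
Using $\alpha\dot u=\dot\beta-u\dot\sigma$, we can rewrite \eqref{ODE} as
\[
\dot u=\frac{n_3}\alpha-n_1-\frac{3u}4=\frac{2n_3+3un_2}\alpha-\frac{3u}4,\qquad
\dot\alpha=3n_2+\frac{6un_3}\alpha-\frac\alpha2 .
\]
Hence $g:=u/\alpha$ satisfies
\[
\dot g=-\frac g4+\frac{2\sigma n_3}{\alpha^3},\qquad\text{and so}\qquad
\frac{\dd}{\dd v}\,g^2\leq-\frac{g^2}2 .
\]
As $g$ is bounded on the whole line, it vanishes identically. Thus $u=\beta=0$, and
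$\dot\sigma=3M_2(\sigma,0)-\sigma/2$. The right-hand side vanishes at $\sigma_*$, and its derivative
in $\sigma$ is at most $-1/2$. Boundedness on $\RR$ forces $\sigma\equiv\sigma_*$, which proves the
claim.

Consequently $(\sigma_t,\beta_t)\to(\sigma_*,0)$ a.s. Since $z_t\to X_\infty$ and $z_s'=s^{-5/4}\eta_s$,
\[
t^{1/4}(X_\infty-z_t)=\int_t^\infty\Big(\frac ts\Big)^{1/4}\eta_s\,\frac{\dd s}s .
\]
We integrate by parts on each interval $[2^jt,2^{j+1}t]$, and use \eqref{AVER} with $k=1$ together
with $M_1(\sigma_*,0)=0$. This shows that $t^{1/4}(X_\infty-z_t)\to0$ a.s. By Lemma
\ref{LEM_SAMPLE}\,(ii) and \eqref{GOOD}, $t^{1/4}(\xi_t-z_t)$ converges in distribution to
$\nu_{\sigma_*,0}$. By Lemma \ref{LEM_SAMPLE}\,(i), the same is true of
$t^{1/4}(X_{t+h_t}-X_\infty)$, and the assertion follows.
\proofend

\begin{Rem}
The last proof uses the fact that $U_t$ stays in a finite dimensional space of polynomials. We have
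not decided whether $t^{1/p}(X_t-X_\infty)$ converges in distribution for every potential that is
homogeneous of degree $p$.
\end{Rem}

\end{document}
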